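# A short proof of Robinson's finite-index criterion, and the computation of ranks of linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subgroup of a finitely generated solvable group of finite abelian ranks has finite index if and only if it has the same Hirsch length as the whole group. This theorem of Robinson underlies the algorithms of Detinko, Flannery and O'Brien for linear groups of finite rank. We prove it in a few lines from the definitions, with no structure theory, induction or case distinction. We also give a short, independent derivation of their algorithm for the Hirsch length, and sharpen their bound on the Prüfer rank.

## 1. Introduction

Suppose a group $G$ has a finite subnormal series whose factors are periodic or infinite cyclic. The number $h(G)$ of infinite cyclic factors is its *Hirsch length*, or *torsion-free rank*. It is additive in extensions, monotone on subgroups, and unchanged on passing to a subgroup of finite index.

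A *solvable FAR group* is a group with a finite series whose factors are abelian, of finite torsion-free rank, and of finite $p$-rank for each prime $p$. The *Prüfer rank* $\operatorname{rk}(G)$ is the least $r$ such that every finitely generated subgroup of $G$ can be generated by $r$ elements.

The main results of Detinko, Flannery and O'Brien [DFO] are the following theorem and the algorithms built on it.

**Theorem A** (Robinson; [DFO, Theorem 3.1]). *Let $H$ be a subgroup of a finitely generated solvable FAR group $G$. Then $|G:H|$ is finite if and only if $h(H)=h(G)$.*

**Theorem B** ([DFO, §4]). *Let $P$ be a number field. There is an algorithm which, given a finite set $S\subset \mathrm{GL}(n,P)$, decides whether $G=\langle S\rangle$ is virtually solvable. If it is, the algorithm computes $h(G)$ and an upper bound on $\operatorname{rk}(G)$, and decides whether a given finitely generated subgroup has finite index in $G$.*

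### Previous proofs

I know of two published proofs of Theorem A.

* Robinson's proof in [DFO] starts from the fact that $G$ is minimax and inducts on the minimax length. It uses the theorem that the finite residual is divisible, periodic and abelian. It splits into two cases according to whether that residual is trivial, and one case needs a nontrivial torsion-free normal subgroup.
* Kropholler and Lorensen [KL, Lemma 3.5] prove the statement for minimax groups, describing it as undoubtedly well known. They also induct on the minimax length. They choose an infinite abelian subgroup of least minimax length among those whose normalizer has finite index, and treat the Černikov and non-torsion cases separately.

To reach Theorem A, both need Robinson's theorem that finitely generated solvable FAR groups are minimax [R], a substantial result proved there by cohomological methods.

The algorithm for $h(G)$ in [DFO] constructs a completely reducible part of $G$ and a presentation of it. It then computes polycyclic sequences for an ascending chain of unipotent groups. Its stopping rule is justified by Theorem A and an argument with isolators.

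### What is new

1. Section 2 proves Theorem A in full without the minimax theorem or any structure theory of solvable groups of finite rank. It uses only Schreier's lemma, the structure of finitely generated abelian groups, and the properties of $h$ listed above. The idea is to enlarge $H$ as far as possible, instead of shrinking $G$. One prime and one abelian section then suffice.
2. Section 3 proves Theorem B from a single formula for $h(G)$. The formula needs no presentation algorithms, polycyclic sequences or isolators, and it is independent of Theorem A.
3. Section 4 is a supplement. With $d=n\,|P:\mathbb Q|$, it improves the bound $\operatorname{rk}(G)\le h(G)+\operatorname{rk}(\mathrm{GL}(d,3))$ of [DFO, §4.4] to $\operatorname{rk}(G)\le h(G)+d$.

The individual tools are known. Subgroups maximal among those of infinite index are the *nearly maximal* subgroups studied by Lennox and Robinson [LR]. A finite characteristic subgroup of a torsion abelian group is also used in the torsion case of [KL]. The triangularizability in Lemma 2 goes back to Dixon [D, Lemma 9], and is reproved here. Computing with the Lie algebra of a unipotent normal subgroup is an idea I know from Assmann and Eick [AE].

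## 2. Proof of Theorem A

A *section* of a group is a quotient of a subgroup. The following standard fact unpacks the FAR hypothesis.

**Lemma 1.** *Every elementary abelian $p$-section $V$ of a solvable FAR group $G$ is finite.*

*Proof.* The defining series of $G$ induces a finite series of $V$ whose factors are sections of the original factors. So we may assume that $G$ is abelian, of torsion-free rank $r$ and $p$-rank $s$. Each finite subgroup of $V$ is an image of a finitely generated subgroup $Y\le G$, so has order at most $|Y:Y^p|\le p^{r+s}$. Hence $V$ is finite. ∎

**Proof of Theorem A.** Finite index implies equal Hirsch length. For the converse, suppose that $h(H)=h(G)$ but $|G:H|$ is infinite.

By Schreier's lemma, subgroups of finite index in $G$ are finitely generated. So the union of a chain of subgroups of infinite index has infinite index. By Zorn's lemma, choose $M\ge H$ maximal among the subgroups of infinite index. Then $h(M)=h(G)$.

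Let $A$ be the last term of the derived series of $G$ that is not contained in $M$, and put $B=A\cap M$. Then $A'\le B<A$, and
$$h(B)=h(M)-h(MA/A)\ \ge\ h(G)-h(G/A)=h(A).$$
Thus $A/B$ is a nontrivial torsion abelian group. For some prime $p$, therefore, the subgroup
$$E=\{a\in A: a^p\in B\}$$
properly contains $B$. By Lemma 1, $E/B$ is finite.

Since $M$ normalizes $A$ and $B$, it normalizes $E$. So $ME$ is a subgroup, and
$$1<|ME:M|=|E:B|<\infty .$$
By the maximality of $M$, the subgroup $ME$ has finite index in $G$. Hence so does $M$, a contradiction. ∎

**Remark.** Theorem A extends at once to a finitely generated group $G$ with a solvable FAR subgroup $G_0$ of finite index: apply it to $H\cap G_0\le G_0$. This covers finitely generated linear groups of finite Prüfer rank over any field [DFO, Corollary 3.3], since these are virtually solvable [W, 10.9].

## 3. Proof of Theorem B

Regard $P^n$ as $\mathbb Q^d$, so that $G\le\mathrm{GL}(d,\mathbb Q)$. We use three classical results.

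**(C1)** (Lie–Kolchin–Mal'cev [W, Chapter 3].) A virtually solvable subgroup of $\mathrm{GL}(d,\overline{\mathbb Q})$ has a subgroup of finite index that stabilizes a complete flag.

**(C2)** (Mal'cev correspondence [S, Chapter 6].) If $U=\langle X\rangle$ is a group of unipotent rational matrices, then $h(U)$ is the dimension of the Lie algebra over $\mathbb Q$ generated by $\log X$.

This is usually stated for finite $X$. The general case follows because both numbers are the maxima of their values on finite subsets of $X$.

**(C3)** (Ge [G]; see also [LS].) Given nonzero elements $\alpha_1,\dots,\alpha_r$ of a number field, one can compute a basis of the lattice $\{k\in\mathbb Z^r:\prod_i\alpha_i^{k_i}=1\}$.

Result (C3) is the case of $1\times1$ matrices. It is also taken as known in [DFO, §4.1.1].

Call a group *polyrational* if it has a finite series whose factors embed in $(\mathbb Q,+)$. Such a group is solvable FAR. It satisfies $\operatorname{rk}\le h$, because subgroups of $\mathbb Q$ are locally cyclic and $\operatorname{rk}$ is subadditive in extensions. A unipotent subgroup of $\mathrm{GL}(d,\mathbb Q)$ is polyrational: put it in unitriangular form and filter by the entries of successive superdiagonals.

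### A triangular subgroup of finite index

Let $p$ be any odd prime dividing no denominator of an entry of $S\cup S^{-1}$. Let $\Gamma$ be the kernel of reduction modulo $p$ on $G$. It has finite index, so it is finitely generated.

**Lemma 2.** *If $G$ is virtually solvable, then $\Gamma$ is triangularizable over $\overline{\mathbb Q}$ and polyrational.*

*Proof.* The $p$-adic series $\log$ and $\exp$ are inverse bijections between $1+pM_d(\mathbb Z_p)$ and $pM_d(\mathbb Z_p)$, and $\log g^k=k\log g$. So for $g\in\Gamma$ and $k\ge1$,
$$g=\exp\bigl(k^{-1}\log g^k\bigr).\tag{1}$$
The algebra $\mathbb Q_p[g^k]$ is finite-dimensional, hence closed, so it contains $g$. A rational linear system that is soluble over $\mathbb Q_p$ is soluble over $\mathbb Q$. Hence $g\in\mathbb Q[g^k]$.

Each $g\in\Gamma$ has a positive power that stabilizes the flag given by (C1). So $g$ itself stabilizes that flag, and $\Gamma$ is triangularizable.

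The diagonal entries define a homomorphism $\chi:\Gamma\to(\overline{\mathbb Q}^{\times})^d$. Its kernel $U$ is the set of unipotent elements of $\Gamma$. If $g^k\in U$, then $\log g^k$ is nilpotent, so $g\in U$ by (1). Thus the finitely generated abelian group $\Gamma/U$ is torsion-free. Since $U$ is polyrational, so is $\Gamma$. ∎

In particular, a virtually solvable $G$ has a solvable FAR subgroup of finite index, and
$$\operatorname{rk}(G)\le h(G)+\operatorname{rk}(G/\Gamma).\tag{2}$$

### A formula for the Hirsch length

Assume that $G$ is virtually solvable. Keep $\chi$ and $U$ as above, and let $\Gamma=\langle g_1,\dots,g_r\rangle$. For $k\in\mathbb Z^r$ write $w(k)=g_1^{k_1}\cdots g_r^{k_r}$. Define:

* $\Lambda$, the kernel of the homomorphism $k\mapsto\chi(w(k))$ on $\mathbb Z^r$;
* $Y$, the finite set consisting of the commutators $[g_i,g_j]$ and the elements $w(k)$ for $k$ in a basis of $\Lambda$;
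* $L$, the smallest $\mathbb Q$-subspace of $M_d(\mathbb Q)$ that contains $\log Y$ and is closed under Lie brackets and under conjugation by each $g_i$.

The elements of $Y$ are unipotent, so their logarithms are rational matrices given by finite sums.

**Proposition 3.** $\;h(G)=r-\operatorname{rank}\Lambda+\dim_{\mathbb Q}L$.

*Proof.* Let $N$ be the normal closure of $Y$ in $\Gamma$. Then $N\le U$ and $\Gamma/N$ is abelian. The map $k\mapsto w(k)N$ is an epimorphism $\mathbb Z^r\to\Gamma/N$ that kills $\Lambda$. Its composite with $\Gamma/N\to\Gamma/U$ has kernel exactly $\Lambda$. Hence $N=U$ and $\Gamma/U\cong\mathbb Z^r/\Lambda$.

Being finite-dimensional, $L$ is also closed under conjugation by each $g_i^{-1}$. Since $\log$ commutes with conjugation, $L$ is the Lie algebra generated by the logarithms of the $\Gamma$-conjugates of elements of $Y$. These conjugates generate $U$, so $\dim L=h(U)$ by (C2). Finally, $h(G)=h(\Gamma/U)+h(U)$. ∎

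### The algorithm

1. Choose $p$, list the finite image of $G$ modulo $p$, and write down Schreier generators $g_1,\dots,g_r$ of $\Gamma$.
2. Over a number field containing their eigenvalues, look for a common eigenvector of the $g_i$. There are finitely many tuples of eigenvalues to try. Factor out the eigenvector and repeat. By the Jordan–Hölder theorem, this produces a complete flag exactly when $\Gamma$ is triangularizable. Triangular groups are solvable, so by Lemma 2 this happens exactly when $G$ is virtually solvable. If it fails, report this and stop.
3. Apply (C3) at each of the $d$ diagonal positions, and intersect the resulting lattices to obtain $\Lambda$.
4. Start with the span of $\log Y$. Repeatedly adjoin the brackets and $g_i$-conjugates of basis elements until the dimension stops growing. The dimension is at most $d^2$, so this terminates, and the result is $L$.

Proposition 3 now gives $h(G)$. Inequality (2) gives a bound on $\operatorname{rk}(G)$, since $G/\Gamma$ is an explicit finite group. For a finitely generated $H\le G$, compute $h(H)$ in the same way. By Theorem A and the remark after it, $|G:H|$ is finite exactly when $h(H)=h(G)$. This proves Theorem B. ∎

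As in [DFO], the test for virtual solvability is also a test for finite rank in either sense. Indeed, if it fails then $G$ contains a nonabelian free group, by the Tits alternative. I make no claim about running time compared with the implementation in [DFO].

## 4. Supplement: a sharper bound on the Prüfer rank

Nothing above depends on this section. To replace the last term of (2) by a function of $d$, one needs a generation theorem for finite linear groups, as in [DFO]. We use the following refinement of a theorem of Kovács and G. R. Robinson.

**(C4)** (Holt and Roney-Dougal [HR, Theorem 1.2].) If the field $F$ contains no primitive fourth root of unity, then every finite completely reducible subgroup of $\mathrm{GL}(d,F)$ can be generated by $d$ elements.

**Proposition 4.** *If $G\le\mathrm{GL}(d,\mathbb Q)$ is finitely generated and virtually solvable, then $\operatorname{rk}(G)\le h(G)+d$.*

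*Proof.* The action of $G$ on the direct sum of the composition factors of $\mathbb Q^d$ has a unipotent kernel, and this kernel satisfies $\operatorname{rk}\le h$. So we may assume that $G$ is completely reducible.

By Clifford's theorem, $\Gamma$ is completely reducible over $\mathbb Q$, and hence over $\overline{\mathbb Q}$. By Lemma 2 it is therefore diagonalizable. So its generators $g_i$ commute and have squarefree minimal polynomials.

Choose a prime $q\equiv3\pmod4$ so large that $G$ can be reduced modulo $q$, these polynomials remain squarefree modulo $q$, and $q\nmid|G:\Gamma|$. The $g_i$ reduce to commuting semisimple matrices, so the image $\overline G$ of $G$ in $\mathrm{GL}(d,q)$ has order prime to $q$.

By Maschke's theorem every subgroup of $\overline G$ is completely reducible, so $\operatorname{rk}(\overline G)\le d$ by (C4). Now apply (2) with $q$ in place of $p$. ∎

The diagonal matrices with entries $\pm1$ form a group with $h=0$ and $\operatorname{rk}=d$, so the bound is attained. The same group shows that $d\le\operatorname{rk}(\mathrm{GL}(d,3))$. Thus Proposition 4 implies the bound of [DFO], whose additive term is at least $\lfloor d^2/4\rfloor$.

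## References

[AE] B. Assmann and B. Eick, Testing polycyclicity of finitely generated rational matrix groups, *Math. Comp.* 76 (2007), 1669–1682.

[D] J. D. Dixon, The orbit-stabilizer problem for linear groups, *Canad. J. Math.* 37 (1985), 238–259.

[DFO] A. S. Detinko, D. L. Flannery and E. A. O'Brien, Algorithms for linear groups of finite rank, *J. Algebra* 393 (2013), 187–196; arXiv:1905.04546.

[G] G. Ge, *Algorithms related to multiplicative representations of algebraic numbers*, PhD thesis, University of California, Berkeley, 1993.

[HR] D. F. Holt and C. M. Roney-Dougal, Minimal and random generation of permutation and matrix groups, *J. Algebra* 387 (2013), 195–214.

[KL] P. Kropholler and K. Lorensen, The cohomology of virtually torsion-free solvable groups of finite rank, *Trans. Amer. Math. Soc.* 367 (2015); arXiv:1303.5005.

[LR] J. C. Lennox and D. J. S. Robinson, Nearly maximal subgroups of finitely generated soluble groups, *Arch. Math.* 38 (1982), 289–295.

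[LS] H. W. Lenstra Jr. and A. Silverberg, Algorithms for commutative algebras over the rational numbers, *Found. Comput. Math.* 18 (2018), 159–180.

[R] D. J. S. Robinson, On the cohomology of soluble groups of finite rank, *J. Pure Appl. Algebra* 6 (1975), 155–164.

[S] D. Segal, *Polycyclic Groups*, Cambridge University Press, 1983.

[W] B. A. F. Wehrfritz, *Infinite Linear Groups*, Springer, 1973.
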